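# The Communication Cost of Distributed Composite Hypothesis Testing with Nonlinear Observation Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of $N$ agents must decide whether its observations are pure Gaussian noise or also contain a nonlinear function of an unknown $M$-dimensional parameter, where $\log^2N\lesssim M\le\sqrt N$. A centralized generalized likelihood ratio test (GLRT) succeeds once the total signal-to-noise ratio is of order $M$. This paper determines what is needed when each link carries $B\gtrsim\log N$ bits. For smooth, globally observable models on rings and bounded-degree trees, the worst-case requirement is
$$\min\{\sqrt N,\ M\max(1,N/B)\},$$
up to a factor $O(\log(2+N/B))$. The lower bound holds for all protocols, with any number of rounds, even if every agent knows the whole model. Hence, for $M\ll\sqrt N$, matching the GLRT within a constant factor takes order $N$ bits per link, as many as forwarding the data. Below $M\sqrt N/\log N$ bits, nothing improves on the order achieved by an energy detector. The same trade-off holds, up to logarithmic factors, for sinusoidal sensing functions. If each agent knows only its own sensing function, as in *consensus+innovations* schemes, then on every graph improving on the energy detector takes $e^{\Omega(M)}$ bits.

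## I. Introduction

### A. Background and Motivation

The GLRT maximizes a likelihood that depends on the data of all agents. In a network, that maximization is the expensive step. Sahu and Kar [1] proposed to avoid it by running an estimator and a decision statistic in parallel, with messages whose dimension is that of the parameter. For nonlinear models they assumed global observability and a monotonicity condition. They showed that both error probabilities then vanish as time grows, provided the signal is strong enough.

The question behind that work is whether the power of the GLRT can be had without its communication. Vanishing errors do not settle this. An energy detector also has vanishing errors, and it needs no parameter estimate at all. What distinguishes the GLRT is the amount of data it needs: a total signal-to-noise ratio (SNR) of order $M$, against $\sqrt N$ for the energy detector. In a large network this is a large advantage. We determine its price in bits.

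**Main Contribution 1: The trade-off between bits and samples.** On rings and bounded-degree trees, the best of all protocols is, up to one logarithm, the better of two simple ones. One is the energy detector. The other sends a random linear compression of the data to a single agent, which runs a GLRT on it (Theorem 4.1). The lower bound comes from an inequality valid on every graph (Theorem 4.2).

**Main Contribution 2: A criterion for specific models.** A protocol cannot exploit the structure of a signal whose coordinates are $k$-wise independent, unless its budget reaches about $k$ divided by the per-agent SNR (Theorem 4.3). This yields the trade-off for sinusoids of sums of parameter coordinates, the type of sensing function simulated in [1].

**Main Contribution 3: Agents that know only their own model.** For such agents, on every graph, subexponential communication does not improve on the energy detector (Theorem 4.4). Under the monotonicity condition of [1], by contrast, $O(M\log N)$ bits per link suffice to do much better (Remark 4.7). That condition therefore marks a real change in the difficulty of the problem.

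The main lower bound rests on one observation. If each agent has SNR $\varepsilon^2$, then $B$ bits sent by a group of agents typically change the likelihood of a generic signal by only $e^{O(\varepsilon^2B)}$. We cap these likelihood ratios at every scale of the network. The capped quantities bound the miss probability from below, and they form a class too small to tell a random codebook from the set of all sign patterns.

**Related Work:** Distributed detection is mostly analyzed for a fixed network as time grows [1]–[4]. For simple hypotheses and reliable links, the centralized error exponent is then attainable [2], [4]. Our results concern the sample size at which errors first become small, and they do not conflict with these.

Minimax testing under bit constraints has been studied for star networks whose agents all observe the same unstructured mean vector [5]–[7]. There, a number of bits per agent equal to the dimension gives the centralized rate [6]. We show that this fails for heterogeneous nonlinear models on multi-hop networks.

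The works [8]–[10] bound the communication or memory needed to find a planted structure. Our proof of Theorem 4.4 is a short instance of the hide-and-seek argument of [8], [9]; the new part is its realization by a smooth observable model. That argument does not apply when the model is known to all agents, which is the case in Theorems 4.1–4.3.

Closest to Theorem 4.3 are the results of Haramaty, Lee and Viola [11] and Forbes and Kelley [12]. They show that bounded independence plus noise fools product tests and read-once branching programs. At constant noise they need independence at least of the order of the block length or the memory. We need independence about $\varepsilon^2B$, and we allow unlimited interaction.

Several tools are borrowed. Recursion over a decomposition of the network comes from [13]. Discarding large likelihood ratios is used in [14], [15], which treat streams of random examples. Bounding Rademacher complexity layer by layer follows [16]. Our hard model is an explicit bi-Lipschitz extension in the spirit of [17]. Running a GLRT on random projections is the idea of [18], and the rate of the energy detector is classical [19].

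**Paper Organization:** Section II formulates the problem and Section III describes the two tests. Section IV states the results, and Section V applies them to sinusoidal models. Sections VI and VII prove the upper and lower bounds. Section VIII concludes, and the appendices prove three lemmas.

### B. Notation

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $[N]=\{1,\dots,N\}$. We assume $N\ge100$. The positive constants $c,C$ may change from line to line. For $S\subseteq[N]$, $\partial S$ is the set of links with exactly one end in $S$.

A function on $\{\pm1\}^S$ is written $f(x)=\sum_{U\subseteq S}\hat f(U)x^U$, where $x^U=\prod_{n\in U}x_n$. Its norm $\|f\|_m$ is taken under the uniform law. A random sign vector is *$k$-wise independent* if any $k$ of its coordinates are uniformly distributed.

## II. Problem Formulation

### A. System Model and Preliminaries

The agents are the vertices of a connected graph $G$ on $[N]$. Agent $n$ observes
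$$y_n(s)=h_n(\theta^*)+\gamma_n(s),\qquad s=0,\dots,t-1,$$
where the $\gamma_n(s)$ are independent standard normal variables and $\theta^*\in\mathbb R^M$. The hypotheses are
$$\mathcal H_0:\ \theta^*=0,\qquad\qquad \mathcal H_1:\ \|\theta^*\|\ge\rho .$$
This is the model of [1] with scalar, whitened observations. We impose global observability in a strong, uniform form.

**Assumption A1.** *The map $h=(h_1,\dots,h_N)$ is continuously differentiable, $h(0)=0$, and for all $\theta,\theta'$,*
$$\tfrac17\|\theta-\theta'\|\le\|h(\theta)-h(\theta')\|\le7\|\theta-\theta'\|.$$

Any larger constant in place of $7$ changes only the constants in our results. Under A1, $t\rho^2$ is the total SNR at the edge of the alternative, up to a constant factor. Agent $n$ can maintain recursively the sufficient statistic
$$Y_n=t^{-1/2}\sum_{s<t}y_n(s)\ \sim\ \mathcal N\big(\sqrt t\,h_n(\theta^*),1\big).$$

### B. Preliminaries: Protocols and Risk

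A *$B$-bit protocol* runs for any finite number of rounds. A schedule fixed in advance says which links carry a bit in each round, and in which direction. Each link carries at most $B$ bits in total. A bit may be any function of the sender's samples, the bits it has received, and private and shared random coins. At the end, one designated agent decides. The *risk* is
$$\mathbb P_{FA}+\sup_{\theta^*\in\mathcal H_1}\mathbb P_{M,\theta^*},$$
the false alarm probability plus the worst miss probability.

All agents know $G$, $M$, $t$ and $\rho$. The protocol is *informed* if they all know $h$. It is *local* if agent $n$ knows only $h_n$. The recursion $\mathcal{CIGLRT\text{-}NL}$ of [1], with fixed weights and threshold and with $p$ bits per transmitted number, is a local protocol with $B=2(M+1)pt$.

A *cluster tree* is a rooted binary tree of subsets of $[N]$, called clusters. The root is $[N]$, the leaves are singletons, and every other cluster is the disjoint union of its two children. If the tree has depth $d$, put
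$$b_j=\max_{S\text{ at depth }j}\ \min\{|S|,\ B|\partial S|+1\},\qquad W=\sum_{j=1}^d b_j. \tag{1}$$
Finally, let $L=\max\{1,N/B\}$.

## III. Two Distributed Tests

Both tests use a rooted spanning tree. The root decides and broadcasts its decision with one more bit per link.

### A. The Energy Detector

Each agent rounds $Y_n^2$ down to a multiple of $N^{-1/2}$. These numbers are added along the tree. A sum that reaches $N+10\sqrt N$ is replaced by an alarm, which is forwarded. The root decides $\mathcal H_1$ if an alarm occurs. This protocol is local and uses $O(\log N)$ bits per link.

### B. The Folded GLRT

The parameters are an integer $1\le J\le N$, a countable set $\mathcal Z\subset\mathbb R^N$ of candidate signals, and weights $\ell(z)\ge0$ with $\sum_{z\in\mathcal Z}e^{-\ell(z)}\le1$.

**Folding.** Number the agents in depth-first order, so that every subtree is an interval. Cut $[N]$ into $J$ intervals, called blocks, of size $\lfloor N/J\rfloor$ or $\lceil N/J\rceil$. With the shared coins, draw an independent uniform unit vector supported on each block. Let $\Phi$ be the $J\times N$ matrix with these rows.

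**Aggregation.** Agent $n$, in block $i$, rounds $\Phi_{in}Y_n$ to a multiple of $1/N$. These terms are added along the tree. The lowest agent whose subtree contains block $i$ rounds the block's sum to an integer $T_i$. Every rounding is random and unbiased, to one of the two nearest grid points.

Each agent sends its parent the integers $T_i$ of the blocks inside its subtree. It also sends the partial sums of the at most two other blocks that meet its subtree. It sends an alarm instead if it has received one, if $|Y_n|>N$, or if its integers satisfy $\sum|T_i|>200J$.

**Decision Rule.** The root decides $\mathcal H_1$ if an alarm occurs or if, for some $z\in\mathcal Z$ with $\Phi z\ne0$,
$$\frac{\langle\Phi z,T\rangle}{\|\Phi z\|}>2\sqrt{\ell(z)+6}. \tag{2}$$

Writing $T_i$ in unary takes $|T_i|+2$ bits, so the test uses $202J+O(\log N)$ bits per link. Only the root needs to know the model.

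## IV. Main Results

### A. Main Results: Informed Protocols

**Theorem 4.1.** *Let $G$ be a ring, or a tree with degrees at most $\Delta$. There are constants $c,C$, depending only on $\Delta$, such that the following holds whenever $C\log^2N\le M\le\sqrt N$, $B\ge C\log N$ and $\rho>0$.*

*(a) For every $h$ satisfying A1, some informed $B$-bit protocol has risk at most $0.1$ if*
$$t\rho^2\ge C\min\{\sqrt N,\ ML\}.$$
*This part holds on every connected graph.*

*(b) There is an $h$ satisfying A1 for which every informed $B$-bit protocol has risk at least $0.9$ if*
$$t\rho^2\le c\min\Big\{\sqrt N,\ \frac{ML}{\log(2L)}\Big\}.$$

Part (b) is a consequence of the following bound for arbitrary graphs.

**Theorem 4.2.** *Let $G$ be connected, and take any cluster tree, with $d$ and $W$ as in (1). Suppose $64(d+1)\log(75N)\le M\le N/8$. For every $\rho>0$ there is an $h$ satisfying A1 for which every informed $B$-bit protocol has risk at least $0.9$ whenever*
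$$t\rho^2\le\min\Big\{\frac{\sqrt N}{10},\ \frac{MN}{512\,W}\Big\}.$$

The next result applies to a given model, with any alternative set. It does not need A1.

**Theorem 4.3.** *Take a cluster tree of depth $d$ whose clusters have at most $w$ boundary links, and put $b=Bw+1$. Suppose that, under some prior on the alternative, $\sqrt t\,h(\theta^*)=\varepsilon x$ with $x\in\{\pm1\}^N$ being $k$-wise independent. If*
$$\varepsilon^2\le\min\Big\{\frac1{10\sqrt N},\ \frac1{16(d+2)^2}\Big\}\qquad\text{and}\qquad k\ge32(d+2)^3\varepsilon^2b+10(d+2)^2,$$
*then every informed $B$-bit protocol has risk at least $0.9$.*

### B. Main Results: Local Protocols

**Theorem 4.4.** *Let $G$ be any connected graph, let $96\log N\le M\le N/8$, and let $t\rho^2\le\sqrt N/10$. For every local protocol that sends at most $e^{M/32}$ bits over all links together, there is an $h$ satisfying A1 on which its risk is at least $0.9$.*

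The energy detector is local and succeeds when $t\rho^2\ge C\sqrt N$. So $\sqrt N$ is the exact order for these protocols.

### C. Consequences

**Corollary 4.5.** *In the setting of Theorem 4.1, the following hold in the worst case over A1.*

1. *The SNR needed by a centralized test is of order $M$.*
2. *Let $1\le A\le c\sqrt N/M$. If $B$-bit protocols reach risk $0.1$ whenever $t\rho^2\ge AM$, then $B\ge cN/(A\log 2A)$. Conversely, $B=N$ reaches the centralized order.*
3. *If $B\le M\sqrt N/\log N$, the SNR needed is of order $\sqrt N$.*

**Remark 4.6.** A recursion that exchanges $O(M)$ numbers of $O(\log N)$ bits per sample has $B=O(tM\log N)$. By item 3, it cannot improve on the energy detector within its first $c\sqrt N/\log^2N$ samples, however it is designed. If it is also local, Theorem 4.4 gives the same conclusion on every graph and for exponentially many samples.

**Remark 4.7.** The monotonicity assumption A4 of [1], applied to the pair $(0,\theta)$, reads
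$$\theta^\top\sum_n\nabla h_n(0)\,h_n(\theta)\ge c_1\|\theta\|^2.$$
Then the score $\sum_n\nabla h_n(0)Y_n$ has a mean of norm at least $c_1\sqrt t\,\|\theta^*\|$, and a fixed covariance at most $49I$. By Chebyshev's inequality, comparing its squared norm with the null mean of that quantity succeeds once $t\rho^2\ge C\sqrt M/c_1^2$. The score and the null mean are sums of local terms, so $O(M\log N)$ bits per link suffice. Our lower bounds show that global observability, even in the form A1, cannot replace monotonicity.

## V. Illustration: Sinusoidal Sensing Functions

The simulations in [1] use sines of sums of parameter coordinates, on a small box. Consider longer sums over a full period:
$$h_n(\theta)=\frac{\rho}{\sqrt N}\sin(w_n^\top\theta),\qquad\theta\in[-\pi,\pi]^M .$$
The $w_n$ are drawn independently and uniformly from the vectors in $\{0,1\}^M$ with an odd number of ones. They are then known to all agents. The alternative is $\|h(\theta^*)\|\ge\rho/2$.

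**Corollary 5.1.** *Let $G$ be as in Theorem 4.1, with $C\log^3N\le M\le\sqrt N$ and $C\log N\le B\le N$. Risk $0.1$ is attainable if*
$$t\rho^2\ge C\min\{\sqrt N,\ (MN/B)\log M\}.$$
*With probability at least $1-2^{1-M/2}$ over the $w_n$, every informed $B$-bit protocol has risk at least $0.9$ if*
$$t\rho^2\le c\min\{\sqrt N,\ MN/(B\log^4N)\}.$$

The proof is in Section VII-E. For example, take $M=N^{0.1}$ and ignore logarithms. The required SNR stays at $N^{0.5}$ until $B=N^{0.6}$. It then falls like $1/B$ and reaches the centralized value $N^{0.1}$ only at $B=N$.

## VI. Proof of Main Results: Upper Bounds

**Lemma 6.1.** *Write $\mu=h(\theta^*)$ and $\gamma=10^{-4}$. Both tests of Section III have $\mathbb P_{FA}\le0.02$. Moreover, $\mathbb P_{M,\theta^*}\le0.04$*

*(a) for the energy detector, if $t\|\mu\|^2\ge40\sqrt N$;*

*(b) for the folded GLRT, if some $z\in\mathcal Z$ satisfies $\|z-\mu\|\le\gamma\|\mu\|$ and $t\|\mu\|^2\ge C(N/J)(\ell(z)+1)$.*

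*Proof.* (a) The sum $\sum_nY_n^2$ has mean $N+t\|\mu\|^2$ and variance $2N+4t\|\mu\|^2$. Rounding lowers it by at most $\sqrt N$. Both bounds follow from Chebyshev's inequality.

(b) Put $g=N/J$; the block sizes lie in $[g/2,2g]$. Let $T$ be the vector that would be computed if there were no alarms. Given $\Phi$, the coordinates of $T-\sqrt t\,\Phi\mu$ are independent, centered, and sub-Gaussian with variance proxy $2$. Indeed, the noise contributes $1$ and each of the two rounding stages at most $1/4$.

Under $\mathcal H_0$, an alarm has probability at most $1/N+\sqrt2/200$. The event (2) has probability at most $\sum_ze^{-\ell(z)-6}\le e^{-6}$. The total is below $0.02$.

Under $\mathcal H_1$, alarms cause no miss. For a uniform unit vector $u\in\mathbb R^r$, a fixed $v$, and $0<\eta<1$,
$$\mathbb E\langle u,v\rangle^2=\|v\|^2/r,\qquad \mathbb P\big(\langle u,v\rangle^2<\eta\|v\|^2/r\big)\le\sqrt\eta .$$
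The inequality is immediate for $r\le2$. For $r\ge3$ it holds because a coordinate of $u$ has density at most $\sqrt{r/2\pi}$.

Take $\eta=10^{-4}$, and call a block bad if this event occurs for the restriction of $\mu$ to it. By Markov's inequality, with probability at least $0.98$ the bad blocks carry at most half of $\|\mu\|^2$. In that case
$$\|\Phi\mu\|^2\ge10^{-4}\|\mu\|^2/(4g).$$
Again by Markov's inequality, with probability at least $0.99$,
$$\|\Phi(z-\mu)\|^2\le200\gamma^2\|\mu\|^2/g .$$
On both events $\|\Phi(z-\mu)\|\le\|\Phi\mu\|/2$, so the angle between $\Phi z$ and $\Phi\mu$ is at most $\pi/6$. The left side of (2) then has conditional mean at least
$$\sqrt t\,\|\Phi\mu\|/2\ge\|\mu\|\sqrt{t/g}\,/400.$$
For large $C$ this exceeds the threshold by $5$. The miss probability is therefore at most $0.03+e^{-25/4}$. ∎

**Proof of Theorem 4.1(a).** If $t\rho^2\ge C\sqrt N$, use the energy detector and A1.

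Otherwise use the folded GLRT with $J=\min\{N,\lfloor B/404\rfloor\}$. It fits the budget, and $N/J\le CL$. For each $j\ge0$, cover the ball of radius $2^{j+1}\rho$ by a net of mesh $\gamma2^j\rho/49$ with at most $(1+196/\gamma)^M$ points. Put the images of these points under $h$ into $\mathcal Z$, with weight
$$\ell=M\log(1+196/\gamma)+j+1.$$
If $2^j\rho\le\|\theta^*\|<2^{j+1}\rho$, then A1 gives such a point $z$ with $\|z-\mu\|\le\gamma\|\mu\|$. It also gives $t\|\mu\|^2\ge4^jt\rho^2/49$. Hence Lemma 6.1(b) applies for every $j$ once $t\rho^2\ge CML$. ∎

## VII. Proof of Main Results: Lower Bounds

### A. Cluster Likelihood Ratios

Given $Y_n$, the law of agent $n$'s samples does not depend on $\theta^*$. The agent could regenerate them with private coins, so we may assume that protocols use only $Y$. We will bound $\mathbb P_{FA}$ plus an average of miss probabilities. This quantity is linear in the protocol, so we may also fix the shared coins.

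Let $\varepsilon^2\le1/(10\sqrt N)$. For $x\in\{\pm1\}^N$, let $P_x=\mathcal N(\varepsilon x,I)$. Let $R$ be the average of $P_x$ over all $x$. It is a product measure, and
$$\frac{dP_x}{dR}=\prod_n(1+x_n\tau_n),\qquad\tau_n=\tanh(\varepsilon Y_n).$$
The $\chi^2$-divergence of $R$ from the null law is
$$\cosh(\varepsilon^2)^N-1\le e^{N\varepsilon^4/2}-1\le e^{1/200}-1.$$
Their total variation distance is therefore below $0.04$.

Write $R(0)$ and $P_x(0)$ for the probabilities of deciding $\mathcal H_0$. If a prior on the alternative makes $\sqrt t\,h(\theta^*)=\varepsilon x$ with $x\sim\mathcal D$, then
$$\text{risk}\ \ge\ 0.96-\big(R(0)-\mathbb E_{\mathcal D}P_x(0)\big). \tag{3}$$

The *record* $\Pi_S$ of a cluster $S$ lists the bits that cross $\partial S$. It also lists the decision if the deciding agent is in $S$. It takes at most $2^{B|\partial S|+1}$ values. Put $\nu_S(\pi)=R(\Pi_S=\pi)$. When this is positive, define
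$$f_S^\pi(x)=\mathbb E_R\Big[\prod_{n\in S}(1+x_n\tau_n)\ \Big|\ \Pi_S=\pi\Big].$$
This function is nonnegative and has mean $1$ under uniform $x$. At the root, $f^0_{[N]}(x)=P_x(0)/R(0)$. If $R(0)=0$, (3) already proves our claims, so we assume $R(0)>0$.

From now on, records are drawn under $R$, independently of the argument $x$. We write $f_S$ for the random function $f_S^{\Pi_S}$.

**Lemma 7.1.** *If $S$ has children $S_1,S_2$, then $f_S(x)=\mathbb E_R[f_{S_1}(x)f_{S_2}(x)\mid\Pi_S]$ for every $x$.*

*Proof.* Let $a_S(\pi,y_S)$ be the probability that the agents in $S$ produce the outputs listed in $\pi$, when they hold data $y_S$ and are fed the incoming bits listed in $\pi$. By induction on the rounds, a run has prescribed records exactly when each group, fed its prescribed inputs, produces its prescribed outputs.

Hence the probability of $\{\Pi_{S_1}=\pi_1\}$ given $Y$ is $a_{S_1}(\pi_1,Y_{S_1})$ times a function of the other agents' data. The same holds for $S_2$. The probability of $\{\Pi_{S_1}=\pi_1,\Pi_{S_2}=\pi_2\}$ given $Y$ is
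$$a_{S_1}(\pi_1,Y_{S_1})\,a_{S_2}(\pi_2,Y_{S_2})$$
times a function of the data outside $S$.

Since $R$ is a product measure, $Y_{S_1}$ and $Y_{S_2}$ are independent given both records. Each has the same law as it has given its own record alone. Finally, $\Pi_S$ is a function of the two records, so the tower property gives the claim. ∎

The next lemma, proved in Appendix A, says that a record carries little information about the signal.

**Lemma 7.2.** *If $\lambda\ge1$ and $\lambda^2\varepsilon^2\le1/4$, then*
$$\sum_U\lambda^{2|U|}\hat f_S^\pi(U)^2\le\nu_S(\pi)^{-8\lambda^2\varepsilon^2}.$$

For $0\le u\le1$, concavity gives
$$\mathbb E\,\nu_S(\Pi_S)^{-u}=\sum_\pi\nu_S(\pi)^{1-u}\le e^{u(B|\partial S|+1)}. \tag{4}$$
Also, $\hat f_S(U)=\mathbb E_R[\tau^U\mid\Pi_S]$ and $\mathbb E_R\tau_n^2\le2\varepsilon^2$. Jensen's inequality then gives $\mathbb E\|f_S\|_2^2\le(1+2\varepsilon^2)^{|S|}$. Combining this with Lemma 7.2 and (4), every cluster at depth $j$ satisfies
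$$\mathbb E\|f_S\|_2^2\le e^{8\varepsilon^2b_j}. \tag{5}$$

Now fix caps $\Lambda_j\ge2$ and define *capped ratios*. For a singleton, let $g_S=f_S$, which is at most $2$. For a cluster at depth $j$ with children $S_1,S_2$, let
$$g_S(x)=\min\big\{\Lambda_j,\ \mathbb E_R[g_{S_1}(x)g_{S_2}(x)\mid\Pi_S]\big\}. \tag{6}$$
By Lemma 7.1 and induction, $0\le g_S\le\min\{f_S,\Lambda_j\}$. In particular,
$$R(0)-\mathbb E_{\mathcal D}P_x(0)\le R(0)\big(1-\mathbb E_{\mathcal D}\,g^0_{[N]}\big). \tag{7}$$
Only this one-sided comparison is needed. We never have to bound the uncapped ratios under the alternative.

### B. Proof of Theorem 4.2

The following lemma, proved in Appendix B, turns a codebook into a sensing model.

**Lemma 7.3.** *Let $M\le N/8$, $K=\lfloor e^{M/16}\rfloor$ and $\rho>0$. There are unit vectors $\theta_1,\dots,\theta_K\in\mathbb R^M$, and a smooth map $h$ for each codebook $x^1,\dots,x^K\in\{\pm1\}^N$, such that:*

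1. *$h(0)=0$ and $h(\rho\theta_i)=\rho x^i/\sqrt N$ for all $i$;*
2. *$h_n$ depends on the codebook only through $(x_n^1,\dots,x_n^K)$;*
3. *for a uniformly random codebook, $h$ satisfies A1 with probability at least $1-e^{-N/64}$.*

Put
$$\varepsilon_0^2=\min\Big\{\frac1{10\sqrt N},\frac M{512W}\Big\},\qquad\Lambda_j=25N\,e^{8\varepsilon_0^2b_j}.$$
We take $\theta^*$ uniform on the points $\rho\theta_i$. Then $\mathcal D$ is uniform on the codebook, and $\varepsilon^2=t\rho^2/N\le\varepsilon_0^2$.

*Step 1: capping costs little under uniform $x$.* Let $\delta_S=1-\mathbb E g_S$, where the expectation is over the records and a uniform $x$. For a singleton, $\delta_S=0$.

For fixed records, $g_{S_1}$ and $g_{S_2}$ depend on disjoint coordinates, and their means lie in $[0,1]$. Since $uv\ge u+v-1$ on $[0,1]^2$,
$$\mathbb E[g_{S_1}g_{S_2}]\ge1-\delta_{S_1}-\delta_{S_2}.$$
The cap in (6) removes at most $(f_S-\Lambda_j)_+\le f_S^2/(4\Lambda_j)$. By (5), this has expectation at most $1/(100N)$. There are $N-1$ non-singleton clusters, so $\delta_{[N]}\le0.01$. Each value of the decision contributes a nonnegative term to $\delta_{[N]}$. Therefore
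$$R(0)\big(1-\mathbb E_{\rm unif}\,g^0_{[N]}\big)\le0.01. \tag{8}$$

*Step 2: capped ratios lie in a small class.* For a singleton, let
$$\mathcal G_{\{n\}}=\{x\mapsto1+ax_n:\ |a|\le1\}.$$
For $S$ at depth $j$ with children $S_1,S_2$, let $\mathcal G_S$ consist of the functions $\min\{\Lambda_j,u\}$, where $u$ is a convex combination of products $u_1u_2$ with $u_1\in\mathcal G_{S_1}$ and $u_2\in\mathcal G_{S_2}$. These classes depend neither on the protocol nor on $t$. By (6), $g_S^\pi\in\mathcal G_S$ for every protocol and every record.

For a fixed codebook and independent uniform signs $\sigma_i$, define
$$\mathfrak r(\mathcal G)=\mathbb E_\sigma\sup_{u\in\mathcal G}\frac1K\sum_{i=1}^K\sigma_iu(x^i).$$
We use the standard properties of this Rademacher complexity [20, Ch. 26]:

- it is unchanged by taking convex hulls;
- $\mathfrak r(\mathcal G\pm\mathcal G')=\mathfrak r(\mathcal G)+\mathfrak r(\mathcal G')$;
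- composing with an $l$-Lipschitz function multiplies it by at most $l$.

For singletons, $\mathfrak r\le K^{-1/2}$. For $u_1,u_2\in[0,\Lambda]$, write
$$u_1u_2=\tfrac14(u_1+u_2)^2-\tfrac14(u_1-u_2)^2.$$
The map $v\mapsto v^2/4$ is $\Lambda$-Lipschitz on $[0,2\Lambda]$ and $(\Lambda/2)$-Lipschitz on $[-\Lambda,\Lambda]$. Hence
$$\mathfrak r(\mathcal G_S)\le\tfrac32\Lambda_{j+1}\big(\mathfrak r(\mathcal G_{S_1})+\mathfrak r(\mathcal G_{S_2})\big).$$
By induction,
$$\mathfrak r(\mathcal G_{[N]})\le K^{-1/2}\prod_{j=1}^d3\Lambda_j\le\sqrt2\,e^{-M/32}(75N)^d\,e^{8\varepsilon_0^2W}\le\frac{\sqrt2}{75N}.$$
The last step uses $8\varepsilon_0^2W\le M/64$ and $M\ge64(d+1)\log(75N)$.

*Step 3: choice of the codebook.* Draw the codewords independently and uniformly. The symmetrization inequality [20, Ch. 26] gives
$$\mathbb E\sup_{u\in\mathcal G_{[N]}}\big(\mathbb E_{\rm unif}u-\mathbb E_{\mathcal D}u\big)\le2\,\mathbb E\,\mathfrak r(\mathcal G_{[N]})\le\frac1{25N}.$$
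The supremum is nonnegative, because the class contains the constant $1$. So it is at most $0.04$ with probability at least $1-1/N$.

Fix a codebook that has this property and for which $h$ satisfies A1. One exists by Lemma 7.3. For every protocol, (7) and (8) now give
$$R(0)-\mathbb E_{\mathcal D}P_x(0)\le0.01+0.04.$$
By (3), the risk is at least $0.91$. ∎

### C. Proofs of Theorem 4.1(b) and Corollary 4.5

The next lemma is proved in Appendix C. For a ring, take $\Delta=2$.

**Lemma 7.4.** *A ring, or a tree with degrees at most $\Delta$, has a cluster tree in which $|\partial S|\le3\Delta$ for all $S$, and every cluster at depth $j$ has at most $N(1-\frac1{2\Delta})^{\lfloor j/2\rfloor}$ agents.*

For this cluster tree, $d\le C\log N$. Only $O(\log2L)$ levels contain a cluster with more than $B$ agents, and each of them has $b_j\le4\Delta B$. On the remaining levels, the size bounds form a geometric series with sum $O(\min\{N,B\})$. Thus
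$$W\le C\min\{N,B\}\log(2L).$$
Since $N/\min\{N,B\}=L$, Theorem 4.2 gives Theorem 4.1(b). ∎

For item 1 of the corollary, the upper bound is Theorem 4.1(a) with $B=N$. For the lower bound, note that the numbers $b_j$ are the same for all $B\ge N$. So one codebook serves for all such $B$.

The proof above involves only the null law and $K$ alternative laws. Under these laws, any centralized test can be approximated arbitrarily well by a test that reads finitely many digits of each $Y_n$. Such a test is a $B$-bit protocol for large $B$. The lower bound therefore extends to centralized tests.

For item 2, apply Theorem 4.1(b) with $t\rho^2=AM$. This forces $L/\log(2L)\le CA$, that is, $L\le CA\log(2A)$. The converse is part (a). For item 3, the assumption on $B$ gives $ML/\log(2L)\ge\sqrt N/2$. ∎

### D. Proof of Theorem 4.3

Here we show that the capped ratios are close to polynomials of low degree. Set
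$$m=2(d+2),\qquad Q=e^{4m^2\varepsilon^2b},\qquad\Lambda=40\,e^{16(d+2)\varepsilon^2b},$$
$$D=\big\lceil30\varepsilon^2b+d\log(2\Lambda)+6\big\rceil .$$
Use the cap $\Lambda$ at every depth. Then $\Lambda^{d+2}=40^{d+2}Q$ and
$$D\le16(d+2)^2\varepsilon^2b+5(d+2).$$
The hypotheses give $mD\le k$ and $4m^2\varepsilon^2\le1$.

Let $q_S$ be the part of $f_S$ of degree at most $D$. In this proof, $\mathbb E$ averages over the records and over $x\sim\mathcal D$. Polynomials of degree at most $k$ have the same mean under $\mathcal D$ as under the uniform law.

*Moments.* Bonami's inequality [21, Ch. 9] states that $\|q\|_m^2\le\sum_U(m-1)^{|U|}\hat q(U)^2$. The polynomial $q_S^m$ has degree at most $k$. Lemma 7.2 with $\lambda^2=m-1$, followed by (4), therefore gives
$$\mathbb E\,q_S^m\le\mathbb E\,\nu_S(\Pi_S)^{-4m^2\varepsilon^2}\le Q. \tag{9}$$

*Residuals.* For a cluster $S$ with children $S_1,S_2$, put
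$$r_S=\mathbb E_R[q_{S_1}q_{S_2}\mid\Pi_S]-q_S .$$
By Lemma 7.1, $r_S$ is the sum of those terms $\hat f_S(U)x^U$ with $|U|>D$, $|U\cap S_1|\le D$ and $|U\cap S_2|\le D$. So $r_S^2$ has degree at most $4D\le k$. Lemma 7.2 with $\lambda=e$, and (4), give $\mathbb E r_S^2\le e^{-2D+8e^2\varepsilon^2b}$. Hence
$$\mathbb E|r_S|\le e^{-D+30\varepsilon^2b}. \tag{10}$$

*Propagation of errors.* Let $e_S=g_S-q_S$. This vanishes for singletons. Index the two children by $1$ and $2$. Since $\min\{\Lambda,\cdot\}$ is $1$-Lipschitz,
$$|e_S|\le\mathbb E_R\big[\,|g_1g_2-q_1q_2|\ \big|\ \Pi_S\big]+|r_S|+(q_S-\Lambda)_+ .$$
We have $g_1g_2-q_1q_2=g_1e_2+q_2e_1$, with $0\le g_1\le\Lambda$. On the event $|q_2|>\Lambda$,
$$|q_2e_1|\le|q_2|(\Lambda+|q_1|)\le2\max\{|q_1|,|q_2|\}^2\le2(q_1^m+q_2^m)\Lambda^{2-m}.$$
Off this event, $|q_2e_1|\le\Lambda|e_1|$. Also $(q_S-\Lambda)_+\le q_S^m\Lambda^{2-m}$. With (9) and (10), we obtain
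$$\mathbb E|e_S|\le\Lambda\big(\mathbb E|e_1|+\mathbb E|e_2|\big)+e^{-D+30\varepsilon^2b}+5Q\Lambda^{2-m}.$$
Iterating over the $d$ levels gives
$$\mathbb E|e_{[N]}|\le(2\Lambda)^d\big(e^{-D+30\varepsilon^2b}+5Q\Lambda^{-2d-2}\big)\le e^{-6}+\frac{5\cdot2^d}{40^{d+2}}<0.01 .$$

Finally, $\mathbb E_{\mathcal D}\,q^0_{[N]}=1$, because $D\le k$. The right side of (7) is therefore at most $\mathbb E|e_{[N]}|$, and (3) completes the proof. ∎

### E. Proof of Corollary 5.1

For the upper bound, note that $\|h(\theta)-h(\theta')\|\le\rho\sqrt M\|\theta-\theta'\|$. A grid of spacing $\gamma/M$ therefore approximates every signal to within $\gamma\rho/2$. The grid has $e^{O(M\log M)}$ points. Apply Lemma 6.1 with uniform weights and $J=\lfloor B/404\rfloor$.

For the lower bound, let $k=\lfloor M/(2\log_2(N+1))\rfloor$. A fixed nonempty set of the $w_n$ sums to zero modulo $2$ with probability at most $2^{1-M}$. There are at most $2^{M/2}$ sets of size at most $k$. So, with the stated probability, any $k$ of the $w_n$ are linearly independent modulo $2$.

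Take $\theta^*=\frac\pi2\mathbf 1-\pi\zeta$ with $\zeta$ uniform on $\{0,1\}^M$. Since $w_n$ has an odd number of ones,
$$\sin(w_n^\top\theta^*)=\pm(-1)^{w_n^\top\zeta},$$
where the sign depends only on $w_n$. These signs are $k$-wise independent, and $\|h(\theta^*)\|=\rho$.

Apply Theorem 4.3 with $\varepsilon^2=t\rho^2/N$ and the cluster tree of Lemma 7.4. Here $d=O(\log N)$, $b=O(B)$ and $k\ge cM/\log N$, so its conditions hold in the stated range. ∎

### F. Proof of Theorem 4.4

Use the model of Lemma 7.3 with a uniformly random codebook, and put $\varepsilon^2=t\rho^2/N$. In a local protocol, agent $n$ acts on $Y_n$ and on its column $\xi_n=(x_n^1,\dots,x_n^K)$. If the protocol is undefined for some column, define it arbitrarily there.

Let $R'$ be the law under which the columns are uniform and, independently, $Y\sim R$. It is within total variation distance $0.04$ of the joint law under $\mathcal H_0$. Under $\theta^*=\rho\theta_i$, the joint law has density $\prod_n(1+x_n^i\tau_n)$ with respect to $R'$.

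Let $\Pi$ list all transmitted bits and the decision, and let $\nu$ be its law under $R'$. As in Lemma 7.1, the pairs $(\xi_n,Y_n)$ are independent given $\Pi$. The likelihood ratio of $\Pi$ under $\rho\theta_i$ is therefore
$$\prod_n(1+a_{n,i})\ \ge\ 1-\sum_n|a_{n,i}|,\qquad a_{n,i}=\mathbb E_{R'}[x_n^i\tau_n\mid\Pi].$$

For a unit vector $\alpha\in\mathbb R^{N\times K}$, put $X=\sum_{n,i}\alpha_{n,i}x_n^i\tau_n$. Since $|\tau_n|\le1$, we have $\mathbb E_{R'}e^{uX}\le e^{u^2/2}$ for all $u$. Jensen's inequality gives
$$\exp\big(u\,\mathbb E_{R'}[X\mid\Pi=\pi]\big)\le e^{u^2/2}/\nu(\pi).$$
Optimizing over $u$ and $\alpha$ yields $\sum_{n,i}a_{n,i}^2\le2\log(1/\nu(\Pi))$.

The entropy $H$ of $\Pi$ is at most $(e^{M/32}+1)\log2$. Averaged over $i$, the probability of deciding $\mathcal H_0$ falls short of its value under $R'$ by at most
$$\frac1K\,\mathbb E\sum_{n,i}|a_{n,i}|\le\sqrt{\frac{2NH}K}\le\sqrt{6Ne^{-M/32}}\le\frac{\sqrt6}N<0.03 .$$
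So $\mathbb P_{FA}$ plus the average miss probability has mean at least $0.93$ over codebooks. The codebooks that violate A1 contribute at most $2e^{-N/64}$ to this mean. That is below $0.01$, because $N\ge768\log N$. Hence some codebook satisfying A1 gives risk at least $0.9$. ∎

## VIII. Conclusion

For globally observable nonlinear models, the communication cost of the GLRT cannot be avoided. On rings and bounded-degree trees, its advantage over energy detection is recovered only in proportion to the share of the data that a link can carry, up to a logarithm. Agents that know only their own sensing functions cannot recover it with subexponential communication on any graph.

Two gaps remain. We do not know whether the factor $\log(2L)$ in Theorem 4.1(b) can be removed. For informed protocols on other graphs, Theorems 4.1(a) and 4.2 give bounds that need not match. On expanders, whose cluster trees have large boundaries, the optimal trade-off is open.

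## Appendix A: Proof of Lemma 7.2

Under $R$, the $\tau_n$ are independent and symmetric, and $|\tau_n|\le\varepsilon|Y_n|$. The even moments of $Y_n$ are at most those of $\mathcal N(0,1+\varepsilon^2)$. So the even moments of $\tau_n$ are at most those of $\mathcal N(0,2\varepsilon^2)$.

Let $r$ be the largest even integer not exceeding $1/(2\lambda^2\varepsilon^2)$. Then $r\ge1/(4\lambda^2\varepsilon^2)$. We use the inequality $\binom r{2j}(2j-1)!!\le\binom{r/2}j(r-1)^j$. For real $u,v$ it gives
$$\mathbb E_R(u+\lambda\tau_nv)^r\le\sum_j\binom{r/2}ju^{r-2j}\big(2(r-1)\lambda^2\varepsilon^2v^2\big)^j\le(u^2+v^2)^{r/2}.$$

Let $F=\sum_U\alpha_U\lambda^{|U|}\tau^U$. Write $F=F'+\lambda\tau_nF''$, where $F'$ and $F''$ do not involve $\tau_n$. With norms taken under $R$, the last display and the triangle inequality give
$$\|F\|_r^2\le\|F'^2+F''^2\|_{r/2}\le\|F'\|_r^2+\|F''\|_r^2.$$
By induction on the number of variables, $\|F\|_r^2\le\sum_U\alpha_U^2$.

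If $\sum_U\alpha_U^2=1$, Hölder's inequality now gives
$$\sum_U\alpha_U\lambda^{|U|}\hat f_S^\pi(U)=\mathbb E_R[F\mid\Pi_S=\pi]\le\nu_S(\pi)^{-1/r}\le\nu_S(\pi)^{-4\lambda^2\varepsilon^2}.$$
Maximize over $\alpha$ and square. ∎

## Appendix B: Proof of Lemma 7.3

Two independent uniform vectors in $\{\pm M^{-1/2}\}^M$ have inner product above $1/2$ with probability at most $e^{-M/8}$. By a union bound, there are $K$ unit vectors $\theta_i$ at mutual distances at least $1$.

Fix a smooth function $\psi:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[0.45,\infty)$, and has $|\psi'|\le3$. Put $\psi_i(\theta)=\psi(\|\theta/\rho-\theta_i\|)$. These functions have disjoint supports, none of which contains $0$. Let $E:\mathbb R^M\to\mathbb R^N$ be the inclusion into the first $M$ coordinates, and define
$$h(\theta)=E\theta+\rho\sum_i\psi_i(\theta)\Big(\frac{x^i}{\sqrt N}-E\theta_i\Big).$$
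Properties 1 and 2 are immediate. The derivative of $h$ has norm at most $1+3\cdot2=7$, which is the upper bound in A1.

For the lower bound, let $v^i$ consist of the last $N-M$ coordinates of $x^i/\sqrt N$. Then $\|v^i\|^2\ge7/8$. By Hoeffding's inequality, $|\langle v^i,v^{i'}\rangle|\le1/4$ for all $i\ne i'$, except with probability at most $K^2e^{-N/32}\le e^{-N/64}$. Assume these inequalities hold.

Given $\theta$ and $\theta'$, put $\beta_i=\rho(\psi_i(\theta)-\psi_i(\theta'))$ and $\delta=\|h(\theta)-h(\theta')\|$. At most two of the $\beta_i$ are nonzero. The last $N-M$ coordinates give
$$\delta^2\ge\Big\|\sum_i\beta_iv^i\Big\|^2\ge\Big(\frac78-\frac14\Big)\|\beta\|^2\ge\frac12\|\beta\|^2 .$$
Hence $\sum_i|\beta_i|\le\sqrt2\,\|\beta\|\le2\delta$. The definition of $h$ then gives
$$\|\theta-\theta'\|\le\delta+2\sum_i|\beta_i|\le5\delta.\qquad∎$$

## Appendix C: Proof of Lemma 7.4

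Consider a tree with at least two vertices and degrees at most $\Delta$, where $\Delta\ge2$. Give its vertices nonnegative weights, with total $\omega$ and each at most $\omega_0$. Then some edge leaves weight at least $(\omega-\omega_0)/\Delta$ on both sides. To see this, take a vertex all of whose branches weigh at most $\omega/2$, and cut off its heaviest branch.

Split each connected cluster $S$ with $|S|\ge2$ along such an edge, choosing the weights as follows.

- If $|\partial S|<3\Delta$, use unit weights. Each child has at most $(1-\frac1{2\Delta})|S|$ agents and at most $3\Delta$ boundary links.
- If $|\partial S|=3\Delta$, weight each agent by its number of links in $\partial S$. Each child inherits at least two of these links, so each has at most $3\Delta-1$ boundary links.

Of any two consecutive splits, at least one is of the first kind. This proves the lemma for trees. For a ring, delete one link and apply the construction to the resulting path. Every cluster is then an arc, with at most two boundary links in the ring. ∎
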